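\documentclass[a4paper, 12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{paralist}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\makeatletter
\def\blfootnote{\gdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\operatorname{mod}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\zz}{\mathsf{Z}}
\newcommand{\ZAinf}{\Z[A_{\infty}]}
\newcommand{\ZAdinf}{\Z[A_{\infty}^{\infty}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
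\numberwithin{equation}{section}

\begin{document}
\title{Sectional paths and polynomial parts of Auslander-Reiten components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\blfootnote{\textup{2010} \textit{Mathematics Subject Classification}: 16G70, 20G05, 14L15}

\begin{abstract}
\textbf{Abstract.} In \cite{Dre}, Drenkhahn proved that a stable Auslander-Reiten component of $G_rT$ or $B_rT$ of complexity one has only finitely many polynomial vertices. We give a short proof based on two sectional paths. It needs no support varieties, no periodicity theorem and no information on the shape of the component. We also derive his description of the Auslander-Reiten quivers of the infinitesimal Schur algebras $S_d(G_1T)$ of $\GL_2$ from a single rule for irreducible maps. Finally, we show that the finiteness theorem holds for components of any complexity.
\end{abstract}

\section*{Introduction}
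Let $G \subseteq \GL_n$ be a connected reductive group in characteristic $p>0$ containing the scalar matrices, and let $T \subseteq B$ be a maximal torus and a Borel subgroup of $G$. Polynomial $G_rT$-modules and the infinitesimal Schur algebras $S_d(G_rT)$ go back to Doty, Nakano and Peters \cite{DNP2, DNP1}, and a framework for groups other than $\GL_n$ is due to Doty \cite{Doty}. Drenkhahn \cite{Dre, DreThesis} studied the position of these modules in the stable Auslander-Reiten quivers of $G_rT$ and $B_rT$. His finiteness theorem \cite[4.3]{Dre} states that, for $p \geq 3$, a component of complexity one contains only finitely many polynomial modules. His second principal result \cite[5.8]{Dre} describes the Auslander-Reiten quiver of $S_d(G_1T)$ for $G=\GL_2$. We give simpler proofs of both.

The original proof of the finiteness theorem starts from Farnsteiner's periodicity theorem \cite{Farn}, which rests on support varieties. It then shows that the component is regular of type $\ZAinf$ or has finitely many $\tau$-orbits. This step uses the complexities of simple modules, a criterion for finite representation type of infinitesimal groups, and structure theorems for components.

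Our observation is that the shape of the component is irrelevant. Fix a vertex $M$. Every vertex $N$ is the midpoint of a path
\[
\tau^aM \rightarrow \cdots \rightarrow N \rightarrow \cdots \rightarrow \tau^{a-l}M
\]
whose two halves are sectional of length $l$. Hence $N$ shares a weight with each end. If $M$ has complexity one, the weights of $\tau^aM$ go to infinity as $|a|$ grows. For polynomial $N$ this bounds $a$ and $l$, and only finitely many $N$ remain.

The paper is arranged as follows. Section 1 fixes notation. Section 2 carries out the argument just described; it relies on a theorem of Bautista and Smal\o{} \cite{BS}, whose short proof is included.

In Section 3, we follow one weight along a $\tau$-orbit by restricting to a subalgebra $k[u]/(u^p)$. The projectivity test needed for this refines the root subgroup criterion of Cline, Parshall and Scott \cite{CPS}. We prove it directly, in the manner of the freeness criteria of Adams and Margolis \cite{AM} and Moore and Peterson \cite{MP}. The finiteness theorem follows in Section 4.

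Section 5 treats $\GL_2$ and is independent of Sections 2--4. Quivers and relations of the algebras in question were found in \cite{DNP1}. In \cite{Dre}, the almost split sequences are computed family by family from Premet's classification \cite{Pre}. We obtain all arrows at once from a rule for moving the ends of an interval. This rule, which we prove from scratch, is an instance of the hooks and cohooks of Butler and Ringel \cite{BR}. The cyclic order used to state it is Green's walk \cite{Green} around a line.

In Section 6, which is not needed for either theorem, we remove the hypothesis on the complexity. Special cases of this appear in \cite[Sections 3 and 6]{Dre}.

Our general references are \cite{Jantz} for algebraic groups and \cite{ARS} for Auslander-Reiten theory. No result of \cite{Dre} is used in the proofs.

\section{$G_rT$-modules as graded modules}
In this section, we fix notation and list the standard facts that we use. The field $k$ is algebraically closed of characteristic $p>0$, and all modules are finite-dimensional. Let $G \subseteq \GL_n$ be connected reductive with $Z(\GL_n) \subseteq G$, and let $B = U \rtimes T$ be a Borel subgroup. We write $R$ for the root system, $R^+$ for the roots of $U$ and $U^-$ for the opposite of $U$. Let $r \geq 1$ and
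\[
(X, \Lambda) = (G_rT, \Dist(G_r)) \quad \text{or} \quad (X,\Lambda) = (B_rT, \Dist(U_r)).
\]
In the second case we assume $p \geq 3$. An $X$-module is \emph{polynomial} if its coefficient functions are restrictions of polynomials in the matrix entries.

The algebra $\Lambda$ is graded by the character group $X(T)$. For a graded module $M$, let $\supp M$ be its set of weights, and define the shift $M[\lambda]$ by $M[\lambda]_\mu = M_{\mu-\lambda}$. The category $\m X$ is a sum of blocks of the category of graded $\Lambda$-modules. It is a Frobenius category with almost split sequences, and an $X$-module is projective if and only if it is projective over $\Lambda$; see \cite{GG} and \cite[Section 3]{FR}. The Nakayama functor is the shift by minus the weight $\sigma$ of the integral of $\Lambda$. Thus the Auslander-Reiten translation is
\begin{equation}\label{eq:tau}
\tau M \cong \Omega^2 M[-\sigma], \qquad
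\sigma = \begin{cases} 0 & \text{if } X = G_rT,\\ (p^r-1)\sum_{\alpha \in R^+}\alpha & \text{if } X = B_rT,\end{cases}
\end{equation}
see \cite[7.2.2, 7.2.3]{Farn}. Throughout, $\Theta$ is a component of the stable Auslander-Reiten quiver $\Gamma_s(X)$. Each vertex of $\Theta$ has finitely many neighbors.

\begin{lemma}\label{lem:J}
There is a finite set $J \subseteq X(T)$ containing the weights of all polynomial modules in $\Theta$.
\end{lemma}

\begin{proof}
The central torus $Z(\GL_n) \subseteq T$ acts on each indecomposable $X$-module by a character $z \mapsto z^d$. There are no non-zero maps between modules with different $d$, so $d$ is constant on $\Theta$. Every weight of a polynomial module is a sum of weights of the natural module $k^n$. Restriction to $Z(\GL_n)$ shows that the number of summands is $d$.
\end{proof}

\section{Sectional paths}
In this section, we reduce the finiteness problem to a single $\tau$-orbit. A path $V_0 \rightarrow V_1 \rightarrow \cdots \rightarrow V_l$ in $\Theta$ is \emph{sectional} if $V_{i-1} \not\cong \tau V_{i+1}$ for $0<i<l$. The first lemma is due to Bautista and Smal\o{} \cite{BS}; see also \cite[VII.2]{ARS}.

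\begin{lemma}\label{lem:BS}
If there is a sectional path $V_0 \rightarrow \cdots \rightarrow V_l$, then $\Hom_X(V_0,V_l) \neq 0$.
\end{lemma}

\begin{proof}
We may assume $l \geq 1$. Put $V_{l+1}=0$ and $g_l=0$. For $i=l,\ldots,1$ in turn, write the almost split sequence ending in $V_i$ as
\begin{equation}\label{eq:mesh}
0 \rightarrow \tau V_i \xrightarrow{(g_{i-1},*,*)^t} V_{i-1} \oplus \tau V_{i+1} \oplus Y_i \xrightarrow{(f_i,\,g_i,\,*)} V_i \rightarrow 0 .
\end{equation}
This is possible because $g_i$ is irreducible for $i<l$ and $V_{i-1} \not\cong \tau V_{i+1}$. It defines $f_i$ and an irreducible map $g_{i-1}$.

Let $c_i=f_i\cdots f_1$ and $c_0=\id$. If $c_i=g_ih$ for some $h$, then $(c_{i-1},-h,0)^t$ factors through $\tau V_i$ by exactness, so $c_{i-1}$ factors through $g_{i-1}$. Hence $c_l=0$ would imply that $c_0=\id$ factors through the irreducible map $g_0$, which is impossible.
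\end{proof}

\begin{lemma}\label{lem:path}
For $M,N \in \Theta$ there is a sectional path from some $\tau^aM$, $a \in \Z$, to $N$.
\end{lemma}

\begin{proof}
The vertices that can be reached from the $\tau$-orbit of $M$ form a set closed under $\tau^{\pm 1}$ and successors. It is also closed under predecessors, since an arrow $V \rightarrow W$ gives an arrow $\tau W \rightarrow V$. So it is all of $\Theta$. Take a shortest path $V_0 \rightarrow \cdots \rightarrow V_l=N$ starting in the orbit of $M$. If $V_{i-1} \cong \tau V_{i+1}$, then $\tau^{-1}V_0 \rightarrow \cdots \rightarrow \tau^{-1}V_{i-1} \cong V_{i+1} \rightarrow \cdots \rightarrow N$ is shorter.
\end{proof}

\begin{proposition}\label{prop:key}
Let $J \subseteq X(T)$ and $M \in \Theta$. If
\[
A=\{a \in \Z \mid J \cap \supp \tau^aM \neq \emptyset\}
\]
is finite, then only finitely many $N \in \Theta$ satisfy $\supp N \subseteq J$.
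\end{proposition}

\begin{proof}
Given such an $N$, choose a sectional path $\tau^aM=V_0 \rightarrow \cdots \rightarrow V_l=N$. Then
\[
N=V_l \rightarrow \tau^{-1}V_{l-1} \rightarrow \cdots \rightarrow \tau^{-l}V_0=\tau^{a-l}M
\]
is also a sectional path. By Lemma \ref{lem:BS}, there are non-zero maps $\tau^aM \rightarrow N$ and $N \rightarrow \tau^{a-l}M$. Maps preserve weights, so $a \in A$ and $a-l \in A$. Thus $N$ is the end of a path of length at most $\max A-\min A$ starting in one of the vertices $\tau^aM$, $a \in A$. There are only finitely many such paths.
\end{proof}

\section{Weights along a $\tau$-orbit}
In this section, we show that every $\tau$-orbit carries a weight moving along a line. Let $K=k[v]/(v^p)$ be graded by $\deg v=\gamma \in X(T)\setminus\{0\}$. We write $W \approx W'$ if two graded $K$-modules are isomorphic up to free summands. Every graded $K$-module is a direct sum of shifts of the modules $K/(v^i)$, and $\Omega_K(K/(v^i)) \approx (K/(v^{p-i}))[i\gamma]$. Therefore
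\begin{equation}\label{eq:K}
\Omega_K^2W \approx W[p\gamma].
\end{equation}

\begin{lemma}\label{lem:two}
Let $W$ be a graded module over $k[u,v]/(u^p,v^p)$, where $\deg u=\beta \neq \gamma$. If $W$ is free over $k[u]/(u^p)$ and over $K$, then $\overline{W}=W/uW$ is free over $K$.
\end{lemma}

\begin{proof}
Freeness over $k[u]/(u^p)$ gives an exact sequence of graded $K$-modules
\[
0 \rightarrow \overline{W}[p\beta] \xrightarrow{u^{p-1}} W[\beta] \xrightarrow{\;u\;} W \rightarrow \overline{W} \rightarrow 0 .
\]
Its middle terms are free, so $\overline{W}[p\beta] \approx \Omega^2_K\overline{W} \approx \overline{W}[p\gamma]$. The finite support of the non-free part of $\overline{W}$ is thus invariant under translation by $p(\beta-\gamma) \neq 0$. Hence it is empty.
\end{proof}

Let $\mathcal{U} \subseteq \Lambda$ be the set of divided powers $e_\alpha^{(p^j)}$ of root vectors, where $0 \leq j<r$ and $\alpha \in R$ (respectively $\alpha \in R^+$ if $X=B_rT$). Their degrees $p^j\alpha$ are non-zero and pairwise distinct. Each $u \in \mathcal{U}$ generates a subalgebra $k[u] \cong k[v]/(v^p)$, over which $\Lambda$ is free by the PBW theorem \cite[II.1.12, II.3.3]{Jantz}.

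\begin{proposition}\label{prop:detect}
An $X$-module $M$ which is free over $k[u]$ for all $u \in \mathcal{U}$ is projective.
\end{proposition}

\begin{proof}
List the elements $u_1,\ldots,u_m$ of $\mathcal{U}$ that belong to positive roots in order of non-increasing height of the root. They generate the radical of the local algebra $\Dist(U_r)$, which has dimension $p^m$. A root subgroup is central in $U$ modulo the root subgroups of greater height. So $u_i$ is central in $\Dist(U_r)$ modulo the ideal generated by $u_1,\ldots,u_{i-1}$.

Put $M_0=M$ and $M_i=M_{i-1}/u_iM_{i-1}$. By Lemma \ref{lem:two} and induction, $M_i$ is free over $k[u_j]$ for all $j>i$. Hence $\dim M=p^m\dim M_m$. Since $M_m$ is the top of $M$ over $\Dist(U_r)$, the module $M$ is free over $\Dist(U_r)$. This settles the case $X=B_rT$.

Let $X=G_rT$. By symmetry, $M$ is also free over $\Dist(U_r^-)$. A vector of maximal weight $\lambda$ is then fixed by $U_r$ and generates a free $\Dist(U_r^-)$-summand of $M$. This summand is a copy of the baby Verma module $\widehat{Z}_r(\lambda)=\Lambda \otimes_{\Dist(B_r)}k_\lambda$, and the quotient is again free over $\Dist(U_r^-)$. So $M$ is filtered by baby Verma modules. Now $\Omega M$ is free over $\Dist(U_r)$ because $M$ is, whence
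\[
\Ext^1_{G_rT}(\widehat{Z}_r(\lambda),\Omega M) \cong \Ext^1_{B_rT}(k_\lambda,\Omega M)=0
\]
for all $\lambda$. Thus $\Ext^1_{G_rT}(M,\Omega M)=0$, and the projective cover of $M$ splits.
\end{proof}

\begin{lemma}\label{lem:move}
For every non-projective $X$-module $M$ there are $\mu,\delta \in X(T)$ such that $\delta \neq 0$ and $\mu+a\delta \in \supp\tau^aM$ for all $a \in \Z$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:detect}, $M$ is not free over $K=k[u]$ for some $u \in \mathcal{U}$, say of degree $p^j\alpha$. Projective $X$-modules are free over $K$, so \eqref{eq:tau} and \eqref{eq:K} give
\[
(\tau^aM)|_K \approx M|_K[a\delta], \qquad \delta=p^{j+1}\alpha-\sigma .
\]
Take for $\mu$ any weight of the non-free part of $M|_K$. If $X=G_rT$, then $\delta=p^{j+1}\alpha \neq 0$. If $X=B_rT$, then $\sigma$ takes the value $2(p^r-1)$ on a simple coroot. As $p$ is odd, $\sigma \notin pX(T)$, and again $\delta \neq 0$.
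\end{proof}

\section{Components of complexity one}
In this section, we prove the finiteness theorem \cite[4.3]{Dre}. A non-projective module has \emph{complexity one} if the terms of its minimal projective resolution have bounded dimension.

\begin{theorem}\label{thm:main}
Let $X \in \{G_rT,B_rT\}$. If a component $\Theta$ of $\Gamma_s(X)$ contains a module $M$ of complexity one, then it contains only finitely many polynomial modules.
\end{theorem}

\begin{proof}
Let $P_\bullet$ be the minimal projective resolution of $M$. The dual $M^*$ is a direct summand of $M^* \otimes M \otimes M^*$, which has the projective resolution $M^* \otimes P_\bullet \otimes M^*$. So $M^*$ has complexity one too. Since $\Omega^{-i}M \cong (\Omega^iM^*)^*$, the dimensions of the modules $\tau^aM$, $a \in \Z$, are bounded.

Join two weights of $\tau^aM$ if they differ by a weight of $\Lambda$. The resulting graph is connected, because each connected component spans a direct summand of $\tau^aM$. It has at most $\dim \tau^aM$ vertices. Hence the diameter of $\supp\tau^aM$, in any fixed norm, is bounded independently of $a$.

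By Lemma \ref{lem:move}, all weights of $\tau^aM$ therefore lie within bounded distance of $\mu+a\delta$, where $\delta \neq 0$. So $\supp\tau^aM$ meets the finite set $J$ of Lemma \ref{lem:J} for only finitely many $a$. Proposition \ref{prop:key} completes the proof.
\end{proof}

\begin{remark}
The proof in \cite{Dre} begins by deducing from \cite{Farn} that $\tau^mM \cong M[\lambda]$ for some $m>0$ and $\lambda \neq 0$. If one grants this, Theorem \ref{thm:main} is immediate from Lemma \ref{lem:J} and Proposition \ref{prop:key}. Section 3 and the proof above serve only to avoid that citation.
\end{remark}

\section{The group $\GL_2$ with $r=1$}
In this section, $G=\GL_2$, $T$ is the diagonal torus and $p$ is arbitrary. We fix a degree $d \geq 0$ and write $i$ for the weight $(i,d-i)$. By Jantzen's theorem \cite[Appendix]{Nak}, a $G_1T$-module of degree $d$ is polynomial, that is, an $S_d(G_1T)$-module, if and only if its weights lie in $[0,d]$.

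The simple $G_1T$-modules of degree $d$ have one-dimensional weight spaces. They correspond bijectively to their supports, which are the intervals $[x,y]$ with $0 \leq y-x \leq p-1$ and $x+y \equiv d \bmod p$. Those of dimension $p$ are projective. The others form sequences $(L_i)_{i \in \Z}$ whose supports tile $\Z$, with $[x,y]$ followed by $[y+1,x+p-1]$. We fix one such sequence.

The baby Verma module with top $L_i$ has composition factors $L_i$ and $L_{i-1}$. By reciprocity \cite[II.11.4]{Jantz}, the projective cover $P_i$ of $L_i$ has composition factors $L_{i-1},L_i,L_i,L_{i+1}$. The contravariant duality $(-)^o$ fixes the simple modules and the $P_i$ \cite[II.11.5]{Jantz}. So $\Rad P_i/\soc P_i$ is self-dual with two distinct composition factors, and $P_i$ has the Loewy layers
\begin{equation}\label{eq:loewy}
L_i, \qquad L_{i-1} \oplus L_{i+1}, \qquad L_i .
\end{equation}

For an interval $I \subseteq \Z$, let $\B_I$ be the category of $G_1T$-modules with composition factors $L_i$, $i \in I$. By \eqref{eq:loewy}, $\B_\Z$ is a block of $\m G_1T$. The sum $x+y$ grows by $p$ from one tile to the next, so the tiling is symmetric about a tile with $x+y=d$. Hence the number of polynomial $L_i$ is zero or odd. After renumbering, every non-simple block of $S_d(G_1T)$ therefore has module category $\B_I$ with $I=[0,2s]$, $s \geq 1$. From now on, $I$ is either this interval or $\Z$.

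By \eqref{eq:loewy}, the modules in $\B_I$ of Loewy length at most two are the representations of the quiver with vertices $I$ and arrows $i \rightleftarrows i+1$ in which all paths of length two vanish. Let $[l,m] \subseteq I$, choose a parity, and call the vertices of that parity \emph{peaks} and the others \emph{deeps}. The corresponding \emph{zigzag module} has $k$ at each vertex of $[l,m]$, the identity on each arrow from a peak to a deep of $[l,m]$, and zero elsewhere. Simple modules are zigzag modules of both parities.

\begin{lemma}\label{lem:indec}
The indecomposable objects of $\B_I$ are the zigzag modules and the $P_i$ with $i \pm 1 \in I$.
\end{lemma}

\begin{proof}
A module of Loewy length three contains some $P_i$, which splits off. If $M$ has Loewy length at most two, choose a complement $M'$ to $\Rad M$ at each vertex. Then $M$ is the direct sum of the submodules $M'_{\mathrm{even}} \oplus (\Rad M)_{\mathrm{odd}}$ and $M'_{\mathrm{odd}} \oplus (\Rad M)_{\mathrm{even}}$. Each is a representation of a quiver of type $A$ with alternating orientation. By Gabriel's theorem \cite{Gab}, it is a sum of interval representations.
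\end{proof}

We label the left end $l$ of a zigzag module by $l^+$ if it is a peak and by $l^-$ otherwise. We label the right end $m$ by $m^-$ if it is a peak and by $m^+$ otherwise. The unordered pair of labels $\{\xi,\eta\}$ determines the module, which we call $\zz(\xi,\eta)$. For example, $L_i=\zz(i^+,i^-)$ for either parity. The pairs that occur are $\{i^+,j^-\}$ with $i-j$ even, and $\{i^+,j^+\}$, $\{i^-,j^-\}$ with $i-j$ odd.

For $I=[0,2s]$, arrange the labels on a circular track in the order
\[
0^+,\,1^+,\,\ldots,\,(2s)^+,\,(2s)^-,\,\ldots,\,1^-,\,0^- .
\]
For $I=\Z$ there are two straight tracks, one with the $i^+$ in increasing order and one with the $i^-$ in decreasing order. A \emph{move} advances one label of a zigzag module by two places, provided that the other label does not occupy the place in between.

\begin{proposition}\label{prop:moves}
Let $M,N \in \B_I$ be zigzag modules. There is an irreducible map $M \rightarrow N$ in $\B_I$ if and only if $N$ arises from $M$ by a move. In that case $\dim\Hom(M,N)=1$.
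\end{proposition}

\begin{proof}
A non-isomorphism $M \rightarrow N$ fails to be irreducible exactly when it is a sum of composites $M \rightarrow Y \rightarrow N$ of non-isomorphisms with $Y$ indecomposable. A composite through $P_i$ factors through $\Rad P_i \rightarrow P_i/\soc P_i$, and hence through $L_{i-1} \oplus L_{i+1}$. So only zigzag modules $Y$ need be considered.

If $M$ and $N$ have no common parity, every map $M \rightarrow N$ factors through the top of $M$ and is not irreducible. Suppose they have a common parity, which we use to define peaks and deeps. If $Y$ does not have this parity, then every map $M \rightarrow Y$ vanishes at the deeps and every map $Y \rightarrow N$ vanishes at the peaks. So we may work with one parity throughout.

Order the possible left labels linearly: first the $l^-$ by decreasing $l$, then the $l^+$ by increasing $l$. Order the right labels likewise: first the $m^+$ by increasing $m$, then the $m^-$ by decreasing $m$. In both orders an end first travels outwards and then inwards, and the immediate successor of a label is two places ahead on the track.

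A map $M \rightarrow N$ is given by one scalar on the intersection of the two intervals. This scalar can be non-zero precisely when the intersection is non-empty, a quotient of $M$ and a submodule of $N$. So wherever $M$ extends beyond $N$, the end of $N$ must be a peak, and wherever $N$ extends beyond $M$, the end of $M$ must be a deep. Equivalently, $\Hom(M,N) \neq 0$ if and only if the intervals meet and neither label of $N$ precedes the corresponding label of $M$.

Suppose this holds. Any $Y$ through which a non-zero map $M \rightarrow N$ factors has its labels between those of $M$ and $N$. Conversely, any such pair of labels defines an interval containing the intersection, so the map factors through the corresponding $Y$. Hence the map is irreducible if and only if $N$ arises from $M$ by replacing one label with its immediate successor.

It remains to see when this replacement gives a zigzag module. A simple module must be regarded as a deep, since otherwise its ends would cross. The replacement then fails only for the peak end of a module of length two and, if $I=[0,2s]$, for the label $(2s)^+$ of $L_{2s}$ and the label $0^-$ of $L_0$. These are exactly the cases in which the other label is one place ahead.
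\end{proof}

We now name the modules as in \cite{Dre}. Let $d=sp+a$ with $s \geq 1$ and $0 \leq a \leq p-2$. The Weyl module $\widehat{V}(d)$ has a basis $v_0,\ldots,v_d$, where $v_i$ has weight $i$ and
\[
e.v_i=(i+1)v_{i+1}, \qquad f.v_i=(d-i+1)v_{i-1}.
\]
Its submodules $\widehat{W}(d)$ and $\widehat{W}(d)^{w_0}$ are spanned by $v_{a+1},\ldots,v_d$ and by $v_0,\ldots,v_{sp-1}$, respectively. The composition factors $L_0,\ldots,L_{2s}$ of $\widehat{V}(d)$ have supports $[0,a],[a+1,p-1],\ldots,[sp,d]$. The formulas show that $\widehat{V}(d)$ is the zigzag module on $[0,2s]$ with even peaks. Thus
\begin{align*}
\widehat{V}(d)&=\zz(0^+,(2s)^-), & \widehat{W}(d)&=\zz(1^-,(2s)^-),\\
\widehat{V}'&=\zz(1^+,(2s-1)^-), & \widehat{W}(d)^{w_0}&=\zz(0^+,(2s-1)^+),
\end{align*}
where $\widehat{V}'=\widehat{V}(sp-a-2)[(a+1,a+1)]$. The duality $(-)^o$ reverses both signs. The next theorem contains \cite[5.8, 5.10]{Dre}.

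\begin{theorem}\label{thm:gl2}
Let $d=sp+a$ be as above, and let $b$ be the block of $S_d(G_1T)$ containing $\widehat{V}(d)$.
\begin{enumerate}[(1)]
\item The Auslander-Reiten quiver of $b$ is connected. It consists of the zigzag modules, joined by the moves, and the projective-injective modules $P_1,\ldots,P_{2s-1}$, with arrows
\[
\zz((i-1)^+,(i+1)^-) \rightarrow P_i \rightarrow \zz((i+1)^+,(i-1)^-).
\]
Deleting the $P_i$ leaves the directed graph $\Z[A_{2s+1}]/\langle\tau^{2s+1}\rangle$.
\item The arrows that are not irreducible in $\m G_1T$ are the moves that change a sign. Deleting these and the $P_i$ leaves six pieces. Each is the polynomial part of a component of $\Gamma_s(G_1T)$:
\begin{center}
\begin{tabular}{clll}
 & labels & component & polynomial part\\ \hline
1 & $i^+,j^-$; both even & $\ZAdinf$ & paths from $\widehat{V}(d)$ to $\widehat{V}(d)^o$\\
2 & $i^+,j^-$; both odd & $\ZAdinf$ & paths from $\widehat{V}'$ to $(\widehat{V}')^o$\\
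3 & $i^-,j^-$; $i<j$, $i$ odd & $\ZAinf$ & wing of $\widehat{W}(d)$\\
4 & $i^+,j^+$; $i<j$, $i$ even & $\ZAinf$ & wing of $\widehat{W}(d)^{w_0}$\\
5 & $i^+,j^+$; $i<j$, $i$ odd & $\ZAinf$ & dual of piece 3\\
6 & $i^-,j^-$; $i<j$, $i$ even & $\ZAinf$ & dual of piece 4
\end{tabular}
\end{center}
The sign-changing moves join the pieces in the cyclic order $2 \rightarrow \{3,4\} \rightarrow 1 \rightarrow \{5,6\} \rightarrow 2$.
\item Every non-simple block of any $S_{d'}(G_1T)$ is obtained from such a block $b$ by tensoring with a power of the determinant.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\m b=\B_{[0,2s]}$. The only arrows at the projective-injective module $P_i$ are $\Rad P_i \rightarrow P_i \rightarrow P_i/\soc P_i$, and Proposition \ref{prop:moves} gives all other arrows.

Put $h=2s+1$ and identify the track with $\Z/2h\Z$ by $i^+=i$ and $i^-=-1-i$. The zigzag modules then correspond to the pairs consisting of an even and an odd residue, that is, to
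\[
\{(x,y) \in \Z^2 \mid x \text{ even},\ y \text{ odd},\ x<y<x+2h\}\,/\,\Z(2h,2h).
\]
The moves are $(x,y) \rightarrow (x+2,y)$ and $(x,y) \rightarrow (x,y+2)$, whenever the target is in this set. This is $\Z[A_h]/\langle\tau^h\rangle$, with rows indexed by $y-x$ and with $\tau(x,y)=(x-2,y-2)$.

(2) Apply Proposition \ref{prop:moves} to $I=\Z$. The moves there keep the signs, so the moves for $[0,2s]$ that remain irreducible in $\m G_1T$ are those that keep the signs. The arrows at $P_i$ are irreducible in both categories.

Moves for $I=\Z$ also preserve the parity of each label and the order of two labels of equal sign. They connect each of the six families in the table, taken with $i,j \in \Z$, and make it a quiver of the stated type. The polynomial members are those with $i,j \in [0,2s]$, which gives the last column. The cyclic order is read off from the four sign-changing steps
\[
(2s-1)^+ \mapsto (2s)^-, \qquad (2s)^+ \mapsto (2s-1)^-, \qquad 1^- \mapsto 0^+, \qquad 0^- \mapsto 1^+ .
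\]

(3) By the symmetry of the tiling, the supports of the simple modules $L_0,\ldots,L_{2s}$ of the block fill an interval $[c,d'-c]$. Tensoring with $\det^{-c}$ turns it into $[0,d'-2c]$. The tiles have sizes $a+1$ and $p-a-1$ alternately, where $a+1=\dim L_0$. Hence $d'-2c=sp+a$, and the tiles become those of $\widehat{V}(sp+a)$.
\end{proof}

In the figure of \cite[5.8]{Dre}, piece 1 is blue, piece 2 is green, pieces 3--6 are the red and orange triangles, and the sign-changing moves are the black arrows.

\section{Components of arbitrary complexity}
In this section, we return to the setting of Section 1 and strengthen Theorem \ref{thm:main}. The use of a subadditive function follows Happel, Preiser and Ringel \cite{HPR} and Webb \cite{Webb}, although we do not need their classification results.

\begin{theorem}\label{thm:all}
For every component $\Theta$ of $\Gamma_s(X)$ and every finite set $J \subseteq X(T)$, the set $S=\{N \in \Theta \mid \supp N \subseteq J\}$ is finite. In particular, $\Theta$ contains only finitely many polynomial modules.
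\end{theorem}

\begin{proof}
Let $\varphi(N)=\sum_{u \in \mathcal{U}}\dim(\ker u|_N/u^{p-1}N)$. This counts the non-free Jordan blocks of the $u \in \mathcal{U}$ on $N$, so $\varphi(\tau N)=\varphi(N)$. Each term is the dimension of a stable homomorphism space $\underline{\Hom}_{k[u]}(k,N)$, so $\varphi$ is subadditive on short exact sequences. By Proposition \ref{prop:detect}, $\varphi(N)=0$ only if $N$ is projective.

Suppose that $S$ is infinite, and fix $M \in \Theta$. By Lemma \ref{lem:move}, every $\tau$-orbit meets $S$ in a finite set. By Lemma \ref{lem:path}, there are thus infinitely many sectional paths that start in $M$ and end in a $\tau$-orbit meeting $S$. K\"onig's lemma provides an infinite sectional path $M=V_0 \rightarrow V_1 \rightarrow \cdots$, each initial segment of which begins infinitely many of them.

The almost split sequence ending in $V_i$, $i \geq 1$, has middle term $V_{i-1} \oplus \tau V_{i+1} \oplus Y_i$, so
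\[
\varphi(V_{i+1})-\varphi(V_i) \leq \varphi(V_i)-\varphi(V_{i-1})-\varphi(Y_i).
\]
The differences on the left form a non-increasing sequence of integers. They are non-negative because $\varphi \geq 0$, so they are eventually constant. Hence there is $m \geq 1$ such that $Y_i$ is projective for all $i \geq m$. For these $i$, the only successors of $V_i$ in $\Theta$ are $\tau^{-1}V_{i-1}$ and $V_{i+1}$. A sectional path beginning with $V_0 \rightarrow \cdots \rightarrow V_m$ must therefore continue along our infinite path. So there are infinitely many pairs $(a,l)$ with $l \geq m$ and $\tau^aV_l \in S$.

For $i \geq m$, the almost split sequence gives a homotopy cartesian square
\[
\begin{array}{ccc}
\tau V_i & \longrightarrow & V_{i-1}\\
\downarrow & & \downarrow\\
\tau V_{i+1} & \longrightarrow & V_i
\end{array}
\]
in the stable category. Parallel maps in it have isomorphic cones, and any one of the four irreducible maps can be prescribed. Let $C$ and $C'$ be the cones of irreducible maps $\tau V_m \rightarrow V_{m-1}$ and $V_{m-1} \rightarrow V_m$. We take all cones without projective summands. Both $C$ and $C'$ are non-zero, since an irreducible map in $\Theta$ is not a stable isomorphism. By induction on $l \geq m$, there are maps $\tau V_l \rightarrow V_{l-1}$ and $V_{l-1} \rightarrow V_l$ with cones $C$ and $\tau^{m-l}C'$.

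Now let $N=\tau^aV_l \in S$, and put $E=\tau^aV_{l-1}$. Then $\tau^aC$ and $\tau^{a+m-l}C'$ are cones of maps $\tau N \rightarrow E$ and $E \rightarrow N$, and $E$ is a summand of an extension of $N$ by $\tau N$. The weights of the projective cover and the injective envelope of a module $V$ lie in $\supp V \pm \supp\Lambda$. Therefore the weights of $\tau N$, of $E$ and of the two cones lie in a finite set depending only on $J$. Lemma \ref{lem:move}, applied to $C$ and $C'$, now bounds $a$ and $a+m-l$. This leaves only finitely many pairs $(a,l)$, a contradiction.

The last assertion follows from Lemma \ref{lem:J}.
\end{proof}

\end{document}
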